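\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}
\title{Current quark mass and violation of CVC\\ in the two-pion form factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using $SU(3)$ chiral perturbation theory, the vector form factors of
$e^+e^-\to\pi^+\pi^-$, $\tau\to\pi\pi\nu$, and $\pi^+\to\pi^0e^+\nu$ are
obtained at one loop to all orders in $m_d-m_u$. The violation of CVC at zero
momentum transfer is expressed by the ratio of the two $K_{l3}$ form factors,
with no free constant. It is found to be
$1-f_\pi(0)=(1.2\pm0.1\pm0.4)\times10^{-4}$, where the second error is an
estimate of higher orders. The value in current use is $7\times10^{-6}$. An
inequality which holds to all orders in the quark masses, if exotic states are
neglected, requires at least $(0.86\pm0.10)\times10^{-4}$. The rate of pion
$\beta$ decay is lowered by $2.2\times10^{-4}$, twice the theoretical error of
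its latest calculation. The effect on $g-2$ of the muon is estimated to be
negligible.
\end{abstract}

The processes $e^+e^-\to\pi^+\pi^-$, $\tau\to\pi\pi\nu$, and
$\pi^+\to\pi^0e^+\nu$ are tied together by the conservation of the vector
current (CVC). A new measurement of the first has just been reported by
BaBar\cite{babar}. The PIONEER experiment\cite{pioneer} aims to improve the
branching ratio of the third by a factor of ten, and the theoretical error of
this rate has recently been reduced to $1.1\times10^{-4}$\cite{chv}. In
Ref.\cite{lw} an effective chiral theory was used to find how $\rho-\omega$
mixing and the $\omega\pi\pi$ vertex depend on
\[\delta=m_d-m_u\]
at first order, and the $\tau$ decay was computed with CVC taken as exact. At
first order this is correct in QCD. $G$ parity reverses the signs of $\delta$
and of the isoscalar current and leaves the isovector currents unchanged.
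Therefore the isoscalar form factor of the pion is odd in $\delta$, the
isovector ones are even, and their difference starts at $\delta^2$\cite{bsag}.

The accepted value of the $\pi^+\to\pi^0$ form factor at $t=q^2=0$ comes from
Ref.\cite{cknp},
\begin{equation}
f_\pi(0)=1+2H_{\pi^+\pi^0}(0)+H_{K^+K^0}(0)=1-7\times10^{-6},
\label{old}
\end{equation}
where $H_{PQ}$ is the loop function given below. This is the value used in
Ref.\cite{chv}. However, Eq.(\ref{old}) keeps the squares of the meson mass
differences and omits the square of the $\pi^0-\eta$ mixing angle, although
both are of order $\delta^2$. In this paper the complete dependence on $\delta$
is derived at one loop, and the omitted terms are shown to be sixteen times
larger than the ones kept.

The $K_{l3}$ and $\eta\to\pi$ form factors are known to first order in $\delta$
at one loop\cite{gl2,nr}, and the $K_{l3}$ form factors also at two
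loops\cite{bg}. Second-order quark mass effects in Fermi transitions have been
discussed in Refs.\cite{dw,seng}. That mixing gives a cosine at tree level is
elementary, and no priority is claimed for it. As far as I know, the one-loop
formula (\ref{fpi}), the relation (\ref{main}), the inequality (\ref{ineq}), and
the resulting correction to pion $\beta$ decay are new.

In what follows a form factor means the coefficient of $(p+p')_\mu$ in the
matrix element of a vector current. The form factors $f_\pi$, $f_{K^+\pi^0}$,
$f_{K^0\pi^-}$, and $f_{K^+\pi^+}$ are divided by their $SU(3)$ Clebsch--Gordan
coefficients, so that without symmetry breaking they equal 1 at $t=0$. The
electromagnetic form factor of $\pi^+$ is $F_\pi$. Photon loops are left to the
radiative corrections, as in Refs.\cite{chv,cknp}.

With an external vector field $v_\mu=v^a_\mu\lambda^a/2$, the lowest order
chiral Lagrangian is\cite{gl1}
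\begin{equation}
{\cal L}_2={F^2\over4}{\rm tr}\{D_\mu UD^\mu U^\dagger+\chi(U+U^\dagger)\},
\qquad U=u^2=e^{i\lambda^a\phi^a/F},
\end{equation}
where $\chi=2B\,{\rm diag}(m_u,m_d,m_s)$ and
$D_\mu U=\partial_\mu U-i[v_\mu,U]$. Its quadratic part is
\begin{equation}
{1\over2}(D_\mu\phi)^TD^\mu\phi-{1\over2}\phi^TM^2\phi,\qquad
D_\mu=\partial_\mu-iv^a_\mu T^a,
\end{equation}
with $(T^a)_{bc}=-if^{abc}$ and ${\rm tr}\,T^aT^b=3\delta^{ab}$. The field
$v^a_\mu$ couples to $j^a_\mu=f^{abc}\phi^bD_\mu\phi^c$, and the tree-level form
factors are the elements of $T^a$. The matrix $M^2$ is diagonalized by
\begin{gather}
\pi^0=\phi^3\cos\epsilon+\phi^8\sin\epsilon,\qquad
\eta=-\phi^3\sin\epsilon+\phi^8\cos\epsilon,\nonumber\\
\tan2\epsilon={\sqrt3\over2}\,{\delta\over m_s-\hat m},\qquad
\hat m={m_u+m_d\over2}.
\label{eps}
\end{gather}
All three quark masses count as $O(p^2)$. Hence $\epsilon$ is $O(1)$, and it is
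not expanded here.

At $O(p^4)$ the action consists of the counterterms $L_i$ and the one-loop
functional\cite{gl1}
\begin{equation}
\Gamma_1={i\over2}{\rm Tr}\ln(d_\mu d^\mu+M^2+\bar\sigma),\qquad
d_\mu=\partial_\mu-iV^a_\mu T^a .
\label{loop}
\end{equation}
The symmetric matrix $M^2+\bar\sigma$ has one term bilinear in
$u^\dagger(D_\mu U)u^\dagger$ and one term linear in
$u\chi u+u^\dagger\chi u^\dagger$. Thus $\bar\sigma$ starts at order $\phi^2$,
and at this order it contains $v_\mu$ only through $D_\mu\phi$. The connection
is
\[
-{i\over2}V^a_\mu\lambda^a={1\over2}\{u^\dagger(\partial_\mu-iv_\mu)u
+u(\partial_\mu-iv_\mu)u^\dagger\},
\]
and its expansion gives
\begin{equation}
V^a_\mu=v^a_\mu-{1\over2F^2}j^a_\mu+O(\phi^4).
\label{conn}
\end{equation}
The form factors come from the terms of order $v\phi^2$. There are three kinds.

The first kind is the tadpole of $\bar\sigma$, together with $L_4,\ldots,L_8$.
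These terms change the quadratic Lagrangian into
\[
{1\over2}(D_\mu\phi)^TZD^\mu\phi-{1\over2}\phi^TM_1^2\phi .
\]
Here $Z=1+O(p^2)$ and $M_1^2$ are real symmetric matrices which conserve $I_3$
and hypercharge. The physical fields are therefore defined by
$\phi=Z^{-1/2}O\phi_{\rm phys}$, where $O$ is a rotation in the $(3,8)$ plane by
a single angle $\hat\epsilon=\epsilon+O(p^2)$. The vertex is
$-iv^a_\mu(\partial^\mu\phi)^TZT^a\phi$. The part ${1\over2}[Z,T^a]$ of $ZT^a$ is
a symmetric matrix and gives a total derivative, proportional to $q_\mu$. The
remaining part satisfies
\begin{align}
{1\over2}Z^{-1/2}\{Z,T^a\}Z^{-1/2}
&={1\over2}(Z^{1/2}T^aZ^{-1/2}+Z^{-1/2}T^aZ^{1/2})\nonumber\\
&=T^a+O((Z-1)^2).
\end{align}
At one loop the only effect of these terms is thus to replace $T^a$ by
$\hat T^a=O^TT^aO$, with the same angle for all currents.

The second kind is the bubble with one $v_\mu$ and one $\bar\sigma$. It depends
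on a single momentum, so it is proportional to $q_\mu$ and does not contribute.

The third kind is the part of Eq.(\ref{loop}) quadratic in $V_\mu$, together
with $L_9$. This part is the vacuum polarization of free scalar fields,
${1\over2}V^a_\mu(g^{\mu\nu}A_{ab}+q^\mu q^\nu B_{ab})V^b_\nu$, with
\begin{gather}
A_{ab}(t)=\sum_{P,Q}T^a_{PQ}T^b_{QP}
\Big\{{1\over2}I(M_P^2)+{1\over2}I(M_Q^2)-\int_0^1dx\,I(X)\Big\},\\
X=xM_P^2+(1-x)M_Q^2-x(1-x)t,\qquad
I(X)={X\over16\pi^2}\Big(\ln{X\over\mu^2}+C\Big).\nonumber
\end{gather}
The sum runs over the mass eigenstates. The first two terms come from the
seagull and the last from the bubble. The divergent constant $C$ multiplies
$t/6$ for every pair and is absorbed by $L_9$, whose contribution is
$2L_9tT^a/F^2$. By Eq.(\ref{conn}) the cross term between $v$ and $j$ adds
$-A_{ab}T^b/2F^2$ to the form factors.

Collecting these terms, the matrix of form factors of the current $a$ is
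\begin{equation}
f^a(t)=\hat T^a+\sum_b\sum_{P,Q}T^a_{PQ}T^b_{QP}H_{PQ}(t)\,\hat T^b,
\label{gen}
\end{equation}
where $H_{PQ}$ is the loop function of Ref.\cite{gl2},
\begin{multline}
H_{PQ}(t)={2L_9^rt\over3F^2}+{1\over32\pi^2F^2}\Big\{\int_0^1dx\,X\ln{X\over\mu^2}\\
-{M_P^2\over2}\ln{M_P^2\over\mu^2}-{M_Q^2\over2}\ln{M_Q^2\over\mu^2}\Big\}.
\end{multline}
At $t=0$ it is independent of $L_9^r$ and $\mu$,
\begin{equation}
H_{PQ}(0)=-{1\over128\pi^2F^2}\Big\{M_P^2+M_Q^2
-{2M_P^2M_Q^2\over M_P^2-M_Q^2}\ln{M_P^2\over M_Q^2}\Big\}.
\label{h0}
\end{equation}
The non-derivative electromagnetic term which splits charged and neutral mesons
only adds to $M^2$ and $\bar\sigma$. Therefore Eq.(\ref{gen}) holds with the
physical masses, which are also used in Eq.(\ref{old}).

For a current which changes flavor, only the generator with the same $I_3$ and
hypercharge survives in the sum over $b$. All matrix elements of this current
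then share one loop factor. For $\bar d\gamma_\mu u$ the pairs $\pi^+\pi^0$,
$\pi^+\eta$, and $K^+\bar K^0$ enter with the weights $2\cos^2\epsilon$,
$2\sin^2\epsilon$, and 1. We obtain
\begin{equation}
f_\pi(t)=\cos\hat\epsilon\,\{1+2\cos^2\epsilon\,H_{\pi^+\pi^0}(t)
+2\sin^2\epsilon\,H_{\pi^+\eta}(t)+H_{K^+K^0}(t)\}.
\label{fpi}
\end{equation}
The $\pi^+\to\eta$ form factor is the same expression with $\sin\hat\epsilon$ in
front. For $\bar s\gamma_\mu u$ the loop factor cancels in the ratio
\begin{equation}
r={f_{K^+\pi^0}(t)\over f_{K^0\pi^-}(t)}
=\cos\hat\epsilon+\sqrt3\sin\hat\epsilon .
\label{r}
\end{equation}
For the electromagnetic current Eq.(\ref{gen}) gives
$F_\pi=1+2H_{\pi^+\pi^+}+H_{K^+K^+}$. Its isovector and isoscalar parts are
\begin{equation}
F_3=1+2H_{\pi^+\pi^+}+{1\over2}(H_{K^+K^+}+H_{K^0K^0}),\qquad
F_0={1\over2}(H_{K^+K^+}-H_{K^0K^0}).
\end{equation}
The $\omega\to\pi\pi$ amplitude of Ref.\cite{lw} belongs to $F_0$, at the next
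chiral order. It vanishes at $t=0$ and does not enter $f_\pi$.

These formulas can be checked in two limits. At first order in $\delta$ they
reduce to the results of Ref.\cite{gl2} and to the relation of Ref.\cite{nr},
by which the $\pi^+\to\eta$ form factor at $t=0$ is $(r-1)/\sqrt3$. At
$m_d=m_s$, $U$ spin gives $\epsilon=\hat\epsilon=\pi/6$, $M_{K^+}=M_{\pi^+}$, and
$M_\eta=M_{K^0}$. Eq.(\ref{fpi}) then becomes
\[
{\sqrt3\over2}\Big\{1+{3\over2}H_{\pi^+\pi^0}+{3\over2}H_{\pi^+K^0}\Big\},
\]
which is the known $K\to\eta$ form factor\cite{gl2} with the flavors permuted.
The second check tests the terms nonlinear in the mixing angle.

Relative to Eq.(\ref{old}), two effects are added in Eq.(\ref{fpi}):
\begin{enumerate}
\item The overall factor $\cos\hat\epsilon$, which is already present at tree
level.
\item The $\pi^+\eta$ loop, which takes its weight from the $\pi^+\pi^0$ loop.
\end{enumerate}
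The first survives when all quark masses go to zero with fixed ratios, while the
correction in Eq.(\ref{old}) vanishes in this limit. Both obey the theorem of
Ref.\cite{bsag}. With $\Delta_K=B\delta$, the tree term is
$-\Delta_K^2/[6(M_\eta^2-M_\pi^2)^2]$ and the kaon loop is
$-\Delta_K^2/(384\pi^2F^2M_K^2)$. The tree term is the larger because it has no
loop factor.

The angle $\hat\epsilon$ depends on low-energy constants, but it can be
eliminated. Eq.(\ref{r}) reads $r=2\cos(\pi/3-\hat\epsilon)$. Solving it for
$\cos\hat\epsilon$, the main result is found,
\begin{multline}
f_\pi(0)={r+\sqrt{12-3r^2}\over4}\,\{1+2\cos^2\epsilon\,H_{\pi^+\pi^0}(0)\\
+2\sin^2\epsilon\,H_{\pi^+\eta}(0)+H_{K^+K^0}(0)\}.
\label{main}
\end{multline}
Inside the braces the difference between $\epsilon$ and $\hat\epsilon$ is of
higher order. The violation of CVC is therefore fixed by $r$, $F$, and the meson
masses. For small $\delta$ the first factor is $1-(r-1)^2/6$.

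Following Ref.\cite{cchm} we take
\[
r=1.0252\pm0.0011,\qquad f_{K^0\pi^-}(0)=0.9698\pm0.0017 .
\]
This $r$ is the one-loop value for the lattice ratios $m_s/\hat m=27.23$ and
$Q=22.5$, where $Q^2=(m_s^2-\hat m^2)/(m_d^2-m_u^2)$. The same ratios give
$\epsilon=0.0121$, and Eq.(\ref{r}) gives $\hat\epsilon=0.0146$. With $F=92.2$
MeV, Eq.(\ref{h0}) yields
\[
H_{\pi^+\pi^0}(0)=-2.6\times10^{-6},\quad H_{K^+K^0}(0)=-1.9\times10^{-6},\quad
H_{\pi^+\eta}(0)=-0.0192 .
\]
The one-loop result is
\begin{equation}
1-f_\pi(0)=(1.20\pm0.09)\times10^{-4}.
\label{nlo}
\end{equation}
The ratio $r$ has also been determined from the $K_{l3}$ rates,
$r^2-1=0.054\pm0.008$\cite{rmp}. This gives $(1.3\pm0.4)\times10^{-4}$, in
agreement with Eq.(\ref{nlo}).

One may ask whether higher orders in $m_s$ can cancel the effect. An inequality
shows that they cannot, if exotic states are neglected. As in
Refs.\cite{ff,lr}, the form factors at $t=0$ are regarded as matrix elements of
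the $SU(3)$ charges between mesons of infinite momentum. We \emph{assume} that
the space on which these charges act contains only octets and singlets. This
drops the exotic multi-meson states, which are suppressed at large $N_C$.
Nothing is assumed about the quark masses, the excited mesons, or the $\eta'$.

The space is then $({\bf 8}\otimes{\cal K})\oplus{\cal K}'$. The charges act on
the factor ${\bf 8}$ and annihilate ${\cal K}'$. Conservation of $I_3$ and
hypercharge gives
\begin{gather*}
|\pi^+\rangle=e_{\pi^+}\otimes\psi,\qquad |K^+\rangle=e_{K^+}\otimes\kappa,\qquad
|\pi^0\rangle=e_3\otimes\xi_3+e_8\otimes\xi_8+\xi_0,\\
|\psi|^2=|\kappa|^2=|\xi_3|^2+|\xi_8|^2+|\xi_0|^2=1,
\end{gather*}
where the $e$'s are the standard basis of the octet. Three form factors at $t=0$
are scalar products in ${\cal K}$,
\begin{gather*}
f\equiv f_\pi(0)=\langle\psi,\xi_3\rangle,\qquad
g\equiv f_{K^+\pi^+}(0)=\langle\kappa,\psi\rangle,\\
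h\equiv f_{K^+\pi^0}(0)=\langle\kappa,\xi_3+\sqrt3\,\xi_8\rangle .
\end{gather*}
The phases are chosen so that $f$ and $g$ are positive, and $h$ is then real by
time reversal. Write $\xi_3=f\psi+\xi_\perp$ and $\kappa=g\psi+\kappa_\perp$,
with $\xi_\perp$ and $\kappa_\perp$ orthogonal to $\psi$. Then
\begin{gather*}
h-fg=\langle\kappa_\perp,\xi_\perp\rangle+\sqrt3\,\langle\kappa,\xi_8\rangle,\\
|\kappa_\perp|^2=1-g^2,\qquad |\xi_\perp|^2+|\xi_8|^2=1-f^2-|\xi_0|^2 .
\end{gather*}
The Schwarz inequality gives $(h-fg)^2\le(1-g^2+3)(|\xi_\perp|^2+|\xi_8|^2)$,
that is,
\begin{equation}
1-f^2\ \ge\ {(h-fg)^2\over4-g^2}+|\xi_0|^2 .
\label{ineq}
\end{equation}
The bound is sharp. It is saturated by the tree-level values $g=1$,
$f=\cos\epsilon$, $h=\cos\epsilon+\sqrt3\sin\epsilon$, and $\xi_0=0$.

For the numerical value we use
$r_K=f_{K^+\pi^+}(0)/f_{K^0\pi^-}(0)=1.0015\pm0.0007$, computed in
Ref.\cite{ms}. Since $f\le1$,
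\[
h-fg\ \ge\ h-g=(r-r_K)f_{K^0\pi^-}(0)=0.0230\pm0.0013,\qquad 4-g^2=3.06 .
\]
With $1-f\ge(1-f^2)/2$ we obtain
\begin{equation}
1-f_\pi(0)\ \ge\ (0.86\pm0.10)\times10^{-4}.
\label{bound}
\end{equation}
The measured $r$ gives $(1.0\pm0.3)\times10^{-4}$ for the right-hand side. In
both cases the bound is more than ten times the correction in Eq.(\ref{old}).

Eq.(\ref{ineq}) also shows that a singlet component of $\pi^0$ can only raise
the bound. This component does not affect the normalization at one loop. Its
size can be estimated from the tree-level mass matrix of the nonet, with a
singlet mass $M_0$. With $w=2(M_K^2-M_\pi^2)$, the eigenvalue equations at first
order in $\delta$ are
\[
{2w\over3}\xi_8-{\sqrt2w\over3}\xi_0={B\delta\over\sqrt3},\qquad
-{\sqrt2w\over3}\xi_8+\Big({w\over3}+M_0^2\Big)\xi_0={\sqrt2B\delta\over\sqrt3}.
\]
Fixing $M_0$ by the trace of the matrix, we find
\begin{equation}
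{\xi_0\over\xi_8}={\sqrt2\,w\over w+M_0^2}
={2\sqrt2(M_K^2-M_\pi^2)\over M_\eta^2+M_{\eta'}^2-2M_\pi^2}=0.54 .
\end{equation}
For $\xi_8=\sin\hat\epsilon$ this would add $0.3\times10^{-4}$ to
Eq.(\ref{nlo}). The bound (\ref{bound}) lies about as far on the other side. An
error which covers both is assigned to the higher orders,
\begin{equation}
1-f_\pi(0)=(1.2\pm0.1\pm0.4)\times10^{-4}.
\label{final}
\end{equation}
The second error is an estimate and not a bound.

The rate of pion $\beta$ decay is proportional to
$|V_{ud}f_\pi(0)|^2(1+\Delta_{RC})$, and Ref.\cite{chv} gives
$\Delta_{RC}=0.03403\pm0.00011$. Replacing Eq.(\ref{old}) by Eq.(\ref{final})
changes the predicted rate and the extracted $V_{ud}$ by
\begin{equation}
{\Delta\Gamma\over\Gamma}=-(2.2\pm0.8)\times10^{-4},\qquad
\Delta V_{ud}=+(1.1\pm0.4)\times10^{-4}.
\end{equation}
The shift is twice the error from $\Delta_{RC}$, so it has to be included at the
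present theoretical accuracy. It is much smaller than the present experimental
error of $V_{ud}$ from this decay, $2.8\times10^{-3}$, and it is also below the
error aimed at by PIONEER. Tab.1 compares the three treatments.

\begin{table}[ht]
\begin{center}
\caption{Contributions to $1-f_\pi(0)$ in units of $10^{-6}$, and the central
value of $V_{ud}$ from pion $\beta$ decay}
\begin{tabular}{|c|c|c|c|} \hline
 &Ref.\cite{lw}&Refs.\cite{chv,cknp}&This paper\\ \hline
$\pi^+\pi^0$ and $K^+\bar K^0$ loops&--&7&7.2\\ \hline
$\pi^+\eta$ loop&--&--&5.6\\ \hline
$1-\cos\hat\epsilon$&--&--&$107\pm9$\\ \hline
Total&0&7&$120\pm9\pm40$\\ \hline
$V_{ud}$&--&0.97346&0.97357\\ \hline
\end{tabular}
\end{center}
\end{table}

The same form factor governs $\tau\to\pi\pi\nu$. Its ratio to the isovector form
factor of $e^+e^-\to\pi^+\pi^-$ is independent of $L_9$. At one loop and second
order in $\delta$,
\begin{gather}
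{f_\pi\over F_3}=1+N+2(H_{\pi^+\pi^0}-H_{\pi^+\pi^+})+H_{K^+K^0}
-{1\over2}(H_{K^+K^+}+H_{K^0K^0}),\nonumber\\
N(t)=\cos\hat\epsilon-1+2\sin^2\epsilon\,\{H_{\pi^+\eta}(t)-H_{\pi^+\pi^0}(t)\}.
\end{gather}
The terms due to the meson mass differences are known\cite{cen}, and $N$ is the
additional one. The braces in $N$ equal $-0.019$ at $t=0$ and $-0.032$ at
$t=4M_\pi^2$, so that
\[
N(0)=-1.12\times10^{-4},\qquad N(4M_\pi^2)=-1.16\times10^{-4}.
\]
Near threshold the $\tau$ spectrum is thus lowered by $2.3\times10^{-4}$.

The one-loop formula does not apply at the $\rho$ peak, and only an order of
magnitude can be given for $g-2$ of the muon. The $\pi\pi$ channel contributes
about $5000\times10^{-11}$. A relative change of the above size over the whole
spectrum would move its $\tau$-based value by $1\times10^{-11}$. The error now
assigned to isospin breaking in the form factors is
$47\times10^{-11}$\cite{chv}. For $B(\tau\to\pi\pi\nu)$ and $g-2$ the neglect of
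this effect in Ref.\cite{lw} is therefore harmless.

The limits of these results should be stated. Eqs.(\ref{fpi}) and (\ref{main})
are model independent but hold only at one loop. Eq.(\ref{ineq}) holds to all
orders in the quark masses but rests on the absence of exotic states. Terms of
order $e^2\delta$ from photon loops are not computed. Neither $m_d-m_u$ nor the
$\pi\pi$ contribution to $g-2$ is determined more precisely here.
Eq.(\ref{final}) can be tested on the lattice with the four-point function of
Ref.\cite{seng}, provided the quark-disconnected diagrams, which carry the
$\eta$, are included.

In summary, the dependence of the two-pion vector form factors on $m_d-m_u$ has
been obtained to all orders at one loop. The violation of CVC at zero momentum
transfer is dominated by $\pi^0-\eta$ mixing and is fixed by the $K_{l3}$ ratio.
It is about seventeen times the accepted value, and an inequality supports this
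size beyond one loop. The correction exceeds the current theoretical error of
pion $\beta$ decay.

\end{document}
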